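# The geodesics on spaces of bilinear structures: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gil-Medrano, Michor and Neuwirther found all geodesics, with their maximal intervals of existence, for a family $G^\alpha$ of pseudo Riemannian metrics on the non degenerate bilinear structures of a manifold. We derive their theorem from the definition of $G^\alpha$ by showing that a curve is a geodesic exactly when its momentum moves with a prescribed constant velocity. The geodesic is then obtained by one integration. The argument is the same for every $\alpha\ne0$ and every causal type. The geodesically closed submanifolds of metrics and of 2-forms, and the curvature, come as by-products.

**Table of contents**

0. Introduction
1. The setting
2. Momentum and geodesics
3. Some by-products

## 0. Introduction

Let $M$ be a smooth manifold of dimension $n$, compact or not, and let $\mathcal B$ be the space of its non degenerate $\binom02$-tensor fields. The main theorem of [Gil-Medrano, Michor, Neuwirther, 1992], which we quote as [GMN, 2.6], gives the geodesics of the metrics $G^\alpha$, $\alpha\neq0$, on $\mathcal B$ in closed form and says how long they exist. For Riemannian metrics and $\alpha=\frac1n$ one has the metric of [Ebin, 1970], whose geodesics are given in [Freed, Groisser, 1989] and [Gil-Medrano, Michor, 1991]. An indefinite case with $n=3$ goes back to [DeWitt, 1967].

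We know of three ways to such formulas.

- In [GMN] the geodesic equation is expanded, its solutions are confined to a plane, and the resulting pair of coupled nonlinear equations is solved by a substitution which leads to $p'''=0$.
- One may recognize each fiber as a cone over a symmetric space; see [Lenze, 2025, Lemma 2.1] for the positive definite case. One then needs the geodesics of the base and the connection of a cone. This leads again to two coupled nonlinear equations, which are solved according to the causal type in [Alekseevsky, Cortés, Galaev, Leistner, 2009, section 5].
- If the geodesic equation and the answer are both known, one may substitute the second into the first and appeal to uniqueness. This is done in [Gil-Medrano, Michor, 1991, 3.2] and, for a related metric, in [Bauer, Klassen, Preston, Su, 2021].

Here we take as the unknown the momentum $P$ of a curve $b(t)$, that is, $b^{-1}b_t$ multiplied by the volume factor. Section 1 contains the definitions and the linear algebra we need. In section 2 the first variation shows that $P_t$ is the energy density times a fixed multiple of the identity. The energy density is conserved at each point of $M$, so $P$ is affine in $t$. No nonlinear system is left to solve, and no Christoffel symbols, cone geometry, or existence and uniqueness theorem for differential equations are used. All steps are equivalences, so existence, uniqueness and maximality are proved together. Signs matter only at the end, in integrating the reciprocal of a quadratic polynomial and locating its first zero.

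The tools are classical. The variation is the Euler–Poincaré computation, as in [Michor, 2006, 3.2], and a constant of the motion is used for a different metric in [Clarke, Rubinstein, 2013]. The polynomial $p$ and the integral of $1/p$ occur already in [GMN]. For Ebin's metric, a formula equivalent to our 2.3 is recorded in [Gil-Medrano, Michor, 1991, 4.5] as a consequence of the explicit solution. Our contribution is to prove this formula first, directly, and to read the theorem off from it.

Section 3 is not needed for the main theorem. It treats the geodesically closed submanifolds and replaces the long curvature computation of [GMN] by a few lines. We do not return to the real analyticity of the exponential mapping or to the splitting results of that paper. Two of its formulas, as printed in the arXiv version, need small corrections; see 2.5 and 3.4.

## 1. The setting

**1.1. Bilinear structures.** Let $M$ be smooth and second countable, of dimension $n\ge1$. We view $b\in\mathcal B$ as an invertible bundle map $TM\to T^*M$. The tangent vectors at $b$ are the elements of $\mathcal B_c=C_c^\infty(L(TM,T^*M))$.

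A curve $b(t)$ in $\mathcal B$ is *smooth* if it is smooth in $(t,x)$ and if, locally in $t$, it is independent of $t$ outside a compact subset of $M$. Smooth variations $b(t,s)$ are defined in the same way. This is all we use of the manifold structure of $\mathcal B$. Subscripts $t$ and $s$ denote derivatives.

**1.2. The metrics.** Fix a real number $\alpha\ne0$. For endomorphisms $X,Y$ of $T_xM$ put $X_0=X-\frac1n\operatorname{tr}(X)\,Id$ and
$$\langle X,Y\rangle=\operatorname{tr}(X_0Y_0)+\alpha\operatorname{tr}(X)\operatorname{tr}(Y),\qquad U=\frac1{4\alpha n}\,Id .$$
With the density $\operatorname{vol}(b)=|\det(b_{ij})|^{1/2}\,|dx^1\wedge\dots\wedge dx^n|$ the metric is
$$G^\alpha_b(h,k)=\int_M\langle b^{-1}h,b^{-1}k\rangle\operatorname{vol}(b).$$
As in [GMN], a *geodesic* is a smooth curve which, on each compact interval, is stationary for the energy $E=\frac12\int G^\alpha_b(b_t,b_t)\,dt$ under variations with fixed end points.

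**1.3. Lemma.** *The form $\langle\ ,\ \rangle$ is non degenerate, each $\operatorname{ad}Z=[Z,\ \cdot\ ]$ is skew for it, and $\langle U,Y\rangle=\frac14\operatorname{tr}(Y)$.*

*Proof.* We have $\langle X,Y\rangle=\operatorname{tr}\big((X_0+\alpha\operatorname{tr}(X)Id)\,Y\big)$. The first factor vanishes only for $X=0$, and it equals $\frac14Id$ for $X=U$. Commutators are trace free, so $\langle[Z,X],X\rangle=\operatorname{tr}([Z,X]X)=0$. ∎

## 2. Momentum and geodesics

**2.1.** Let $b(t)$ be a smooth curve in $\mathcal B$, defined on an interval containing $0$. Put $b^0=b(0)$ and $H=(b^0)^{-1}b_t(0)$. Its *velocity* $X$, *volume factor* $\rho>0$, *momentum* $P$ and *energy density* $e$ are defined by
$$X=b^{-1}b_t,\qquad \operatorname{vol}(b)=\rho\operatorname{vol}(b^0),\qquad P=\rho X,\qquad e=\rho\langle X,X\rangle .$$
At $t=0$ they equal $H$, $1$, $H$ and $\langle H,H\rangle$. The derivative of the determinant and the definitions give
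$$\rho_t=\tfrac12\rho\operatorname{tr}(X)=2\langle U,P\rangle,\qquad \rho e=\langle P,P\rangle.\tag{1}$$

**2.2. Lemma.** *The curve $b$ is a geodesic if and only if $P_t=eU$.*

*Proof.* Let $b(t,s)$ be a variation with fixed end points on $[t_0,t_1]$. Define $X,\rho,P,e$ as above, keeping $b^0$ fixed, and put $Y=b^{-1}b_s$. From $b_{ts}=b_{st}$ we get $X_s=Y_t+[X,Y]$, and as in (1) we have $\rho_s=2\rho\langle U,Y\rangle$. Since $\langle X,[X,Y]\rangle=0$ by 1.3,
$$\tfrac12e_s=\langle P,Y_t\rangle+e\langle U,Y\rangle .$$
All integrands have compact support, so integration by parts in $t$ yields
$$\frac{dE}{ds}=\int_{t_0}^{t_1}\!\!\int_M\langle eU-P_t,\,Y\rangle\operatorname{vol}(b^0)\,dt .$$
Every smooth $Y$ with compact support in $(t_0,t_1)\times M$ comes from a variation, namely $b\exp(sY)$. As $\langle\ ,\ \rangle$ is non degenerate, the lemma follows. ∎

**2.3. Lemma.** *The curve $b$ is a geodesic if and only if*
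$$P(t)=H+t\langle H,H\rangle U.\tag{2}$$

*Proof.* Equation (2) says that $P_t=e(0)U$. By 2.2 it suffices to show that each of the equations $P_t=eU$ and $P_t=e(0)U$ forces $e=e(0)$. If $P_t=fU$ for some function $f$, then (1) gives
$$(\rho e)_t=2\langle P,P_t\rangle=f\rho_t .$$
For $f=e$ this reads $\rho\,e_t=0$. For $f=e(0)$ it says that $\rho\,(e-e(0))$ is independent of $t$, hence zero. ∎

**2.4. Theorem** ([GMN, 2.6]). *Let $\alpha\ne0$, $b^0\in\mathcal B$ and $h\in\mathcal B_c$. Put $H=(b^0)^{-1}h$ and consider the following functions on $M$:*
$$\tau=\operatorname{tr}(H),\qquad\kappa=\alpha^{-1}\operatorname{tr}(H_0^2),\qquad p(t)=\Big(1+\frac{t\tau}4\Big)^2+\frac{t^2\kappa}{16}.$$
*With $\inf\emptyset=\infty$, let*
$$m^h=\inf\Big\{\frac4{\sqrt{-\kappa(x)}-\tau(x)}\ :\ x\in M,\ \kappa(x)\le0,\ \tau(x)<\sqrt{-\kappa(x)}\Big\}.$$
*Then $m^h>0$. There is a unique $G^\alpha$-geodesic with $b(0)=b^0$ and $b_t(0)=h$, its maximal interval of definition for $t\geq0$ is $[0,m^h)$, and it is*
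$$b(t)=b^0\exp\big(a(t)\,Id+\beta(t)H_0\big),\qquad a(t)=\frac2n\log p(t),\qquad\beta(t)=\int_0^t\frac{dr}{p(r)}.\tag{3}$$
*Explicitly,*
$$\beta(t)=\begin{cases}
\dfrac4{\sqrt\kappa}\arctan\dfrac{t\sqrt\kappa}{4+t\tau}&\text{where }\kappa>0,\\[3mm]
\dfrac4{\sqrt{-\kappa}}\operatorname{Artanh}\dfrac{t\sqrt{-\kappa}}{4+t\tau}&\text{where }\kappa<0,\\[3mm]
\dfrac{4t}{4+t\tau}&\text{where }\kappa=0.
\end{cases}$$
*Here $\arctan$ takes its values in $[0,\pi)$, with the value $\frac\pi2$ when $4+t\tau=0$.*

*Proof.* Let $Q(t)$ be the right hand side of (2). Since $\langle H,H\rangle=\alpha(\kappa+\tau^2)$, its trace free part and its trace are
$$Q_0=H_0,\qquad\operatorname{tr}(Q)=\tau+\tfrac t4(\kappa+\tau^2)=2p_t .$$
Let $b$ be a smooth curve with the given initial data. If $P=Q$, then $\rho_t=p_t$ by (1), so $p=\rho>0$ and $X=Q/p$. Conversely, if $p>0$ and $X=Q/p$, then $\rho_t/\rho=p_t/p$ by (1), so $\rho=p$ and $P=Q$. By 2.3, therefore, $b$ is a geodesic if and only if
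$$p>0\quad\text{and}\quad b^{-1}b_t=Q/p\tag{4}$$
throughout its interval of definition.

As long as $p>0$, put $A(t)=\int_0^tQ/p=a(t)Id+\beta(t)H_0$. Since $A$ commutes with $A_t$,
$$\big(b\exp(-A)\big)_t=(b_t-b\,Q/p)\exp(-A).$$
So the equation in (4) is equivalent to (3). The expression (3) is smooth in $(t,x)$, equals $b^0$ outside $\operatorname{supp}h$, and has the required initial data. Thus the geodesic is unique, is given by (3), and exists exactly as long as $p$ stays positive on all of $M$.

It remains to find the first zero of $p$ and to evaluate $\beta$.

Where $\kappa>0$ there is no zero. The argument of $4+t\tau+it\sqrt\kappa$ lies in $[0,\pi)$ for $t\ge0$ and has derivative $\sqrt\kappa/(4p)$. This gives the first formula for $\beta$.

Where $\kappa\le0$, put $\sigma=\sqrt{-\kappa}$. Then
$$16\,p=(4+t\tau-t\sigma)(4+t\tau+t\sigma),$$
and for $t\geq0$ the first factor is the smaller one. So $p$ has a positive zero exactly if $\tau<\sigma$, and the first one is $4/(\sigma-\tau)$. Until then $4+t\tau>t\sigma\geq0$. The substitution $u=t/(4+t\tau)$ turns $dt/p$ into $4\,du/(1-\sigma^2u^2)$, which gives the other two formulas.

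Finally, the zeros of $p$ in $[0,\infty)\times M$ form a closed set contained in $(0,\infty)\times\operatorname{supp}h$. If there are any, compactness of $\operatorname{supp}h$ shows that there is an earliest one. Its time is positive and equals $m^h$. ∎

**2.5. Remark.** In [GMN] the number $m^h$ is written as the least of four infima, taken over sets $Z^h$, $G^h$, $E^h$, $L^h$. These are the four parts of our set $\{\kappa\le0,\ \tau<\sigma\}$ on which, respectively,
$$\sigma=0,\qquad0<\sigma<-\tau,\qquad\sigma=-\tau,\qquad\sigma>|\tau|.$$
The quantity $4/(\sigma-\tau)$ equals $-4/\tau$ on $Z^h$ and $-2/\tau$ on $E^h$. On $G^h\cup L^h$ it equals
$$4\,\frac{-\alpha\tau-\alpha\sigma}{\operatorname{tr}(H_0^2)+\alpha\tau^2}.$$
These are the expressions of [GMN], where $\alpha\sigma$ is written as $\sqrt{-\alpha\operatorname{tr}(H_0^2)}$.

That root must therefore be given the sign of $\alpha$. For example, if $\alpha=-1$ and $H=\operatorname{diag}(1,-1)$ at a point, then $p=1-t^2/8$ there. Its first positive zero is $2\sqrt2$, whereas the positive square root would give $-2\sqrt2$.

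## 3. Some by-products

**3.1. Corollary** ([GMN, 3.2 and 3.6]). *The pseudo Riemannian metrics of a given signature are geodesically closed in $(\mathcal B,G^\alpha)$, and so are the non degenerate 2-forms.*

*Proof.* Let $b^0$ and $h$ be both symmetric or both skew. For $k\ge1$ the product $b^0H^k=h(b^0)^{-1}h\cdots(b^0)^{-1}h$ reads the same in both directions and has an odd number of factors. Hence it has the same symmetry as $b^0$ and $h$. By (3), $b(t)$ is a scalar function times $b^0\exp(\beta(t)H)$, so it has this symmetry too. In the symmetric case the signature is constant, since $b(t)$ stays non degenerate. ∎

**3.2. The covariant derivative.** Write $X\wedge Z$ for the skew operator $Y\mapsto\langle Z,Y\rangle X-\langle X,Y\rangle Z$. In each fiber the metric is a conformal multiple of a bi-invariant metric on $GL(n)$. The classical formula for a conformal change suggests the following definition, for a vector field $bY$ along a curve with velocity $X$:
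$$\nabla_t(bY)=b\,\big(Y_t+C(X)Y\big),\qquad C(X)=\tfrac12\operatorname{ad}X+X\wedge U+\langle U,X\rangle .$$
This connection is torsion free, because $C(X)Y-C(Y)X=[X,Y]=X_s-Y_t$ in the notation of 2.2. The first two terms of $C(X)$ are skew, so (1) gives
$$(\rho\langle Y,Y\rangle)_t=2\rho\,\langle Y_t+C(X)Y,\,Y\rangle .$$
Hence $\nabla$ is the Levi Civita connection of $G^\alpha$. Moreover $\rho\,(X_t+C(X)X)=P_t-eU$, so its geodesics are those of section 2.

**3.3. Theorem.** *Use the convention $R(\xi,\eta)=\nabla_{[\xi,\eta]}-[\nabla_\xi,\nabla_\eta]$ of [GMN]. For $h=bH$, $k=bK$ and $l=bL$ the curvature of $G^\alpha$ is*
$$b^{-1}R_b(h,k)l=\frac14[[H,K],L]+\frac1{16\alpha}\big(\operatorname{tr}(K_0L_0)H_0-\operatorname{tr}(H_0L_0)K_0\big).$$

*Proof.* For fixed $H$ and $K$ the vector fields $b\mapsto bH$ and $b\mapsto bK$ have the bracket $b\mapsto b[H,K]$. So the left hand side is $\big(C([H,K])-[C(H),C(K)]\big)L$.

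Since $\operatorname{ad}H$ is skew and annihilates $U$, we have $[\operatorname{ad}H,K\wedge U]=[H,K]\wedge U$. Since $H\wedge U=H_0\wedge U$ and $\langle H_0,U\rangle=0$, and likewise for $K$,
$$(H\wedge U)(K\wedge U)L=-\langle U,L\rangle\langle H_0,K_0\rangle U-\langle U,U\rangle\langle K_0,L\rangle H_0 .$$
The scalar term of $C$ drops out of commutators. Therefore
$$\begin{aligned}
{}[C(H),C(K)]&=\tfrac14\operatorname{ad}[H,K]+[H,K]\wedge U-\langle U,U\rangle\,H_0\wedge K_0,\\
C([H,K])&=\tfrac12\operatorname{ad}[H,K]+[H,K]\wedge U .
\end{aligned}$$
Subtract the first line from the second and use $\langle U,U\rangle=\frac1{16\alpha}$. ∎

**3.4. Remark.** If the trace free parts in 3.3 are expanded, the terms
$$\operatorname{tr}(H)\operatorname{tr}(L)K-\operatorname{tr}(K)\operatorname{tr}(L)H\qquad\text{and}\qquad\big(\operatorname{tr}(HL)\operatorname{tr}(K)-\operatorname{tr}(KL)\operatorname{tr}(H)\big)Id$$
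both receive the coefficient $\frac1{16\alpha n}$. This value should replace the last two coefficients printed in [GMN, 2.5]. For $\alpha=\frac1n$ it agrees with [Gil-Medrano, Michor, 1991, 2.6]. The shape of 3.3 is the familiar one for the curvature of a cone; see [Leistner, 2020, 2.1].

## References

Alekseevsky, D. V.; Cortés, V.; Galaev, A.; Leistner, T., *Cones over pseudo-Riemannian manifolds and their holonomy*, J. Reine Angew. Math. **635** (2009), 23–69; arXiv:0707.3063.

Bauer, M.; Klassen, E.; Preston, S. C.; Su, Z., *A diffeomorphism-invariant metric on the space of vector-valued one-forms*, Pure Appl. Math. Q. **17** (2021); arXiv:1812.10867.

Clarke, B.; Rubinstein, Y. A., *Conformal deformations of the Ebin metric and a generalized Calabi metric on the space of Riemannian metrics*, Ann. Inst. H. Poincaré Anal. Non Linéaire **30** (2013), 251–274.

DeWitt, B. S., *Quantum theory of gravity. I. The canonical theory*, Phys. Rev. **160** (1967), 1113–1148.

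Ebin, D., *The manifold of Riemannian metrics*, Proc. Sympos. Pure Math. **15** (1970), 11–40.

Freed, D. S.; Groisser, D., *The basic geometry of the manifold of Riemannian metrics and of its quotient by the diffeomorphism group*, Michigan Math. J. **36** (1989), 323–344.

Gil-Medrano, O.; Michor, P. W., *The Riemannian manifold of all Riemannian metrics*, Quart. J. Math. Oxford (2) **42** (1991), 183–202; arXiv:math/9201259.

[GMN] Gil-Medrano, O.; Michor, P. W.; Neuwirther, M., *Pseudoriemannian metrics on spaces of bilinear structures*, Quart. J. Math. Oxford (2) **43** (1992), 201–221; arXiv:math/9201258.

Leistner, T., *Semi-Riemannian cones*, arXiv:2001.07349 (2020).

Lenze, D., *Isometries of the Ebin metric*, arXiv:2512.06958 (2025).

Michor, P. W., *Some geometric evolution equations arising as geodesic equations on groups of diffeomorphisms including the Hamiltonian approach*, arXiv:math/0609077 (2006).
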